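\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\x}{\times}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Fundamental Groups of Non-formal Co-symplectic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fundamental groups of the non-formal compact co-symplectic manifolds
of each odd dimension $m\geq 5$: they are exactly the groups which map onto $\Z$ with
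finitely presented kernel. The epimorphism can be prescribed as the class of the
$1$-form, and the manifold can be made to carry non-trivial Massey products of all
orders from three up to any given bound. This refines the geography theorem of Bazzoni,
Fern\'andez and Mu\~noz, in which only the first Betti number is prescribed. As a
consequence, every outer automorphism of a finitely presented group is induced by a
symplectomorphism of a compact symplectic $4$-manifold.
\end{abstract}

\maketitle

\vskip1pt{\small\textbf{MSC classification [2020]}: Primary 53D15, 55S30;
Secondary 53D35, 55P62, 57K20, 57R17.}\vskip0.5pt
\vskip1pt{\small\textbf{Key words}: co-symplectic manifold, mapping torus,
fundamental group, formality, Massey product.}\vskip10pt

\section{Introduction}\label{sec:intro}

A \emph{co-symplectic manifold} $(M,F,\eta)$, in the terminology of Li \cite{Li}, is a
manifold of dimension $2n+1$ together with a closed $2$-form $F$ and a closed $1$-form
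$\eta$ for which $\eta\wedge F^n$ vanishes nowhere. Li proved that the compact
manifolds with such a structure are the mapping tori of symplectomorphisms. Their
fundamental groups are therefore semidirect products $K\rtimes_\alpha\Z$, where $K$,
the fundamental group of the fiber, is finitely presented.

Compact co-K\"ahler manifolds are formal \cite{CdLM}, but co-symplectic ones need not
be. Bazzoni, Fern\'andez and Mu\~noz \cite{BFM} showed that a non-formal compact
co-symplectic $m$-manifold with first Betti number $b$ exists precisely when $m=3$ and
$b\geq 2$, or $m\geq5$ and $b\geq1$. In \cite{BFM2} they went on to compare formality
with the Lefschetz property. The main tool of \cite{BFM} is a triple Massey product
which arises when the monodromy has a Jordan block of size two for the eigenvalue $1$.

The link between Jordan blocks and formality goes back to Fern\'andez, Gray and Morgan
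\cite{FGM}; see also Papadima and Suciu \cite{PS}. It is now well understood. By the
work of Kohno and Pajitnov \cite{KP,Pa}, a formal mapping torus has only blocks of size
one for the eigenvalue $1$, and the size of the largest block is measured by Massey
products of a restricted kind. Suciu \cite{Su} gives an account of the subsequent work,
and relates Jordan blocks to the formality of finite covers. Amor\'os \cite{Am} studies
non-formal examples whose monodromy is trivial in cohomology. These results concern the
formality of a given mapping torus, and do not say which fundamental groups occur.

For symplectic manifolds, Gompf \cite{Go} proved that every finitely presented group
occurs, already in dimension four. Multiplying by a circle, one gets co-symplectic
manifolds with fundamental group $K\x\Z$. We are not aware of any corresponding result
for a general semidirect product, even with no condition on formality. Here we take up
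the following finer version of the \emph{geography} problem:

\begin{quote}
Given an odd integer $m\geq5$, a group $G$ and an epimorphism $\chi\colon G\to\Z$, is
there a non-formal compact co-symplectic $m$-manifold with fundamental group $G$ and
with $[\eta]=\chi$?
\end{quote}

The complete answer is Theorem \ref{thm:main}: \emph{such a manifold exists if and
only if $\ker\chi$ is finitely presented}. Moreover, for any $r\geq2$, the manifold
can be chosen with non-trivial Massey products
$$
\la[\eta],[\eta],a_2\ra,\quad \la[\eta],[\eta],[\eta],a_3\ra,\quad\ldots,\quad
\la[\eta],\ldots,[\eta],a_r\ra ,
$$
of orders $3,4,\ldots,r+1$, where the classes $a_k$ have degree two and do not come
from the cohomology of $G$. The case $G=\Z^b$ gives back the theorem of \cite{BFM} for
$m\geq5$. In dimension three the group determines the homotopy type of the manifold, so
no refinement of this kind is possible (Remark \ref{rem:three}). We also obtain an
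equivariant form of Gompf's theorem (Corollary \ref{cor:symp}): every outer automorphism
of a finitely presented group is induced by a symplectomorphism of a compact symplectic
$4$-manifold.

The difficulty lies in the automorphism $\alpha$. Gompf imposes the relations of $K$
one at a time, by sums along tori. To do this equivariantly one would want a lift of
$\alpha$ to a free group which permutes a finite set of relators, up to conjugacy and
inversion. By Hopf's formula, this forces $\alpha$ to act with finite order on
$H_2(K;\Z)$, so in general there is no such lift. We replace the finite set of relators
by a \emph{finitely generated group} of mapping classes of a surface. This group can be
made invariant, and all its relations can be imposed by a single sum.

Section \ref{sec:massey} fixes our conventions on Massey products. In section
\ref{sec:cosymp} we construct co-symplectic $5$-manifolds by summing a surface bundle
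over a $3$-manifold, along a section, with the product of a Lefschetz fibration and a
circle. The techniques come from Thurston \cite{Th} and Gompf \cite{Go}. The sum is an
instance of the normal connected sum of Mart\'{\i}nez Torres \cite{MT}, and we carry it
out directly. In dimension four, fundamental groups have been prescribed through
monodromy in \cite{ABKP} and, using a torus bundle with a section, in \cite{APSY}.

In section \ref{sec:tori} we give a criterion for a Jordan block of any size to produce
a non-trivial Massey product, with all defining systems allowed. Section
\ref{sec:groups} contains the key step, which is the construction of the invariant
group of mapping classes. It is based on Mihailova's fiber product \cite{Mi}; for other
uses of fiber products inside mapping class groups, see \cite{Br}. We solve the
geography problem in section \ref{sec:geography}, and discuss examples in section
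\ref{sec:examples}.

\section{Formality and Massey products}\label{sec:massey}

Manifolds are smooth and connected, and compact co-symplectic or symplectic manifolds
have no boundary. Homology and cohomology have real coefficients unless otherwise
stated. A manifold $M$ is \emph{formal} if its de Rham algebra can be joined to
$(H^*(M),0)$ by a chain of quasi-isomorphisms of commutative differential graded
algebras.

We only need Massey products in which all entries but the last are the same class of
degree one. Up to signs, the following is the usual definition \cite{Kr}, written in
matrix form.

\begin{definition}\label{def:massey}
Let $e\in H^1(M)$, $a\in H^p(M)$ and $k\geq2$. A \emph{defining system} for
$\la e,\ldots,e,a\ra$, with $k$ entries equal to $e$, consists of a strictly lower
triangular $(k+1)\x(k+1)$ matrix $A$ of $1$-forms and of $p$-forms $w_1,\ldots,w_k$
such that
$$
dA=A\wedge A,\qquad dw_i=\sum_{j<i}A_{ij}\wedge w_j,\qquad
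[A_{i+1,i}]=e,\qquad [w_1]=a,
$$
for $1\leq i\leq k$. The \emph{Massey product} $\la e,\ldots,e,a\ra\subset H^{p+1}(M)$,
of \emph{order} $k+1$, is the set of classes of the closed forms
$\sum_{j\leq k}A_{k+1,j}\wedge w_j$, taken over all defining systems. It is
\emph{non-trivial} if it is non-empty and does not contain $0$.
\end{definition}

Thus the product contains $0$ if and only if some defining system can be completed by
a form $w_{k+1}$ to a column $w=(w_1,\ldots,w_{k+1})^t$ with
\begin{equation}\label{eqn:flat}
dw=A\wedge w .
\end{equation}
For $k=2$ we recover the triple Massey product. A manifold with a non-trivial triple
Massey product is not formal \cite{DGMS}.

\section{Co-symplectic manifolds and surface bundles}\label{sec:cosymp}

We write $S^1=\bR/\Z$, with coordinate $t$. The \emph{mapping torus} $N_\varphi$ of a
diffeomorphism $\varphi$ of $N$ is the quotient of $N\x\bR$ by the transformation
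$(x,t)\mapsto(\varphi(x),t+1)$. If $\varphi$ fixes the base point, then
$\pi_1(N_\varphi)=\pi_1(N)\rtimes\la s\ra$, where $sxs^{-1}=\varphi_*(x)$ and
$\int_s dt=1$.

\begin{definition}
Let $\chi\colon G\to\Z$ be an epimorphism. A compact co-symplectic manifold
$(M,F,\eta)$ \emph{realizes} $(G,\chi)$ if there is an isomorphism $\pi_1(M)\cong G$
under which $\gamma\mapsto\int_\gamma\eta$ becomes $\chi$.
\end{definition}

We begin with the known restriction on the fundamental group.

\begin{lemma}\label{lem:necessary}
If $(G,\chi)$ is realized by a compact co-symplectic manifold, then $\ker\chi$ is
finitely presented. The fundamental group of any compact co-symplectic manifold maps
onto $\Z$ with finitely presented kernel.
\end{lemma}

\begin{proof}
Integrating $\eta$ gives a submersion $M\to S^1$, which is a fiber bundle since $M$ is
compact. The fiber is compact, it is connected because $\chi$ is onto, and its
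fundamental group is $\ker\chi$. If the periods of $\eta$ are arbitrary, $M$ still
fibers over $S^1$ with connected fiber, by Tischler's theorem \cite{Ti}.
\end{proof}

For a compact oriented surface $S$, let $\Mod(S)$ be the group of isotopy classes of
orientation-preserving diffeomorphisms which are the identity near $\partial S$. We
denote by $T_c$ the Dehn twist about a curve $c$, and refer to \cite{FM} for the basic
facts on these groups. We use the following results on Lefschetz fibrations with closed
fiber $B$ of genus $g\geq2$; see \cite[\S8.2 and Theorem 10.2.18]{GS}.
\begin{itemize}
\item Any factorization of $1\in\Mod(B)$ into right-handed Dehn twists is the monodromy
of a Lefschetz fibration $Y\to S^2$. Its vanishing cycles are the twisting curves.
\item The preimage of a disc which contains all critical values has as fundamental
group the quotient of $\pi_1(B)$ by the vanishing cycles.
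\item $Y$ has a symplectic form for which the regular fibers are symplectic. (The
hypothesis $[B]\neq0$ of Gompf's theorem holds because $g\neq1$.)
\end{itemize}
Let $D_\epsilon\subset\bR^2$ be the closed disc of radius $\epsilon$, with coordinates
$(x,y)$.

\begin{proposition}\label{prop:Z}
Let $B$ be a closed oriented surface of genus $g\geq2$, let $\psi$ be an
orientation-preserving diffeomorphism of $B$, and put $Q=B_\psi$. There exist a compact
$5$-manifold $Z$ with a fibration $t\colon Z\to S^1$, a co-symplectic structure
$(F,dt)$ on $Z$, and an embedding $Q\x D_\epsilon\subset Z$ compatible with the
projections to $S^1$, such that:
\begin{enumerate}
\item on $Q\x D_\epsilon$ we have $F=F_Q+dx\wedge dy$, where $F_Q$ is a closed $2$-form
on $Q$ and $dt\wedge F_Q$ is a volume form of $Q$;
\item for $0<\delta<\epsilon$, the manifold $Z\setminus(Q\x\inte D_\delta)$ fibers over
$S^1$, by $t$, with simply connected fiber.
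\end{enumerate}
\end{proposition}

\begin{proof}
A chain of curves $c_1,\ldots,c_{2g}$ in $B$ normally generates $\pi_1(B)$, and gives
the relation $(T_{c_1}\cdots T_{c_{2g}})^{4g+2}=1$. Any non-separating curve appears in
a conjugate of this relation, and $\Mod(B)$ is generated by finitely many twists about
non-separating curves. Multiplying the relation by finitely many of its conjugates, we
get a Lefschetz fibration $\pi\colon Y\to S^2$ whose vanishing cycles normally generate
$\pi_1(B)$ and whose monodromy group is the whole of $\Mod(B)$. Let $\Delta\subset S^2$
be its set of critical values.

Take a symplectic form $\omega$ on $Y$ with symplectic regular fibers, and orient $Y$
by $\omega^2$. Let $\sigma$ be a rotation invariant area form on $S^2$. The form
$\omega\wedge\pi^*\sigma$ has no zeros on the connected dense set
$\pi^{-1}(S^2\setminus\Delta)$. We choose the sign of $\sigma$ so that it is positive
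there, hence non-negative everywhere.

There is a smooth loop $\gamma\colon S^1\to S^2\setminus\Delta$ such that the bundle
$\gamma^*Y\to S^1$ is isomorphic to $Q$. Fix $o\in S^2$ and a smooth loop $R_t$ in
$\mathrm{SO}(3)$ with $R_t(o)=\gamma(t)$. Set
$$
Z=Y\x S^1,\qquad \Pi\colon Z\to S^2,\qquad \Pi(p,t)=R_t^{-1}(\pi(p)).
$$
Then $\Pi^{-1}(o)=\gamma^*Y=Q$ and $dt\wedge\Pi^*\sigma=dt\wedge\pi^*\sigma$. Let $D$
be a closed disc about $o$, with coordinates in which $\sigma=dx\wedge dy$, so small
that $R_t(D)\cap\Delta=\emptyset$ for all $t$. Over $D\x S^1$ the map $(\Pi,t)$ is a
proper submersion. Hence $\Pi^{-1}(D)\cong Q\x D$, in such a way that $\Pi$ is the
projection to $D$ and $t$ is pulled back from $Q$.

Let $F_Q$ be the restriction of $\omega$ to $Q$. Then $dt\wedge F_Q$ is a volume form
of $Q$. On $Q\x D$ the closed form $F_Q-\omega$ restricts to zero on $Q\x\{o\}$, so it
equals $d\kappa$ for some $1$-form $\kappa$. Take $\zeta\colon D\to[0,1]$ equal to $1$
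near $o$ and to $0$ near $\partial D$, and define on $Z$
$$
\tau=\omega+d(\zeta\kappa),\qquad F=\tau+C\,\Pi^*\sigma,
$$
where $C>0$ is a constant. We have
\begin{equation}\label{eqn:volume}
dt\wedge F^2=dt\wedge\tau^2+2C\,dt\wedge\tau\wedge\Pi^*\sigma .
\end{equation}
Outside $Q\x D$ we have $\tau=\omega$, so \eqref{eqn:volume} is positive. On $Q\x D$,
since $d\zeta\wedge\Pi^*\sigma=0$,
$$
dt\wedge\tau\wedge\Pi^*\sigma=(1-\zeta)\,dt\wedge\omega\wedge\Pi^*\sigma
+\zeta\,dt\wedge F_Q\wedge\Pi^*\sigma .
$$
The form $dt\wedge\omega\wedge\Pi^*\sigma$ is positive there. So is
$dt\wedge F_Q\wedge\Pi^*\sigma$, which has no zeros and agrees with the former along
$Q\x\{o\}$. By compactness, \eqref{eqn:volume} is positive on all of $Z$ for $C$ large.
Near $Q\x\{o\}$ we have $F=F_Q+C\,dx\wedge dy$, and rescaling $(x,y)$ gives (1).

Finally, $t$ is a submersion on $Z\setminus(Q\x\inte D_\delta)$ and on its boundary.
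Each fiber is the preimage under $\pi$ of a disc which contains $\Delta$, so it is
simply connected. This gives (2).
\end{proof}

Now let $S$ be a compact oriented surface of positive genus with one boundary
component. We take the base point on $\partial S$, and write $\partial\in\pi_1(S)$ for
the boundary loop.

\begin{definition}\label{def:coinv}
For a subgroup $L\subset\Mod(S)$, we denote by $\pi_1(S)_L$ the quotient of $\pi_1(S)$
by the normal subgroup generated by $\partial$ and by the elements $h_*(x)x^{-1}$, with
$h\in L$ and $x\in\pi_1(S)$.
\end{definition}

It is enough to let $h$ and $x$ run over sets of generators. A mapping class which
normalizes $L$ induces an automorphism of $\pi_1(S)_L$.

The group of diffeomorphisms of $S$ which are the identity on a fixed collar of
$\partial S$ has contractible components \cite{ES}. So, for a manifold $X$, every
homomorphism $\rho\colon\pi_1(X)\to\Mod(S)$ is the monodromy of a bundle $E_\rho\to X$
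with fiber $S$ and this structure group. The bundle is unique up to an isomorphism
which is the identity on the fiber over the base point. It contains the product of $X$
with the collar, and the section given by the base point of $S$ yields
$\pi_1(E_\rho)=\pi_1(S)\rtimes_\rho\pi_1(X)$.

\begin{proposition}\label{prop:M}
Let $Q=B_\psi$ be as in Proposition \ref{prop:Z}, with $\psi$ fixing the base point,
so that $\pi_1(Q)=\pi_1(B)\rtimes\la s\ra$. Let $\rho\colon\pi_1(Q)\to\Mod(S)$ be a
homomorphism and put $L=\rho(\pi_1(B))$. There is a compact co-symplectic $5$-manifold
$(M,F,dt)$, where $t\colon M\to S^1$ is a fibration with connected fiber, such that:
\begin{enumerate}
\item $M$ contains $E_\rho$, and $t$ restricts to the projection $E_\rho\to Q\to S^1$;
\item the inclusion of $E_\rho$ kills $\pi_1(B)$ and induces an isomorphism
$$
\pi_1(M)\cong\pi_1(S)_L\rtimes\la s\ra ,
$$
where $s$ acts by the automorphism induced by $\rho(s)$.
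\end{enumerate}
\end{proposition}

\begin{proof}
Write $E=E_\rho$. Take coordinates $(u,\theta)\in(\frac12,1]\x\bR/2\pi\Z$ on the
collar, with $du\wedge d\theta$ positive. Consider the $1$-forms on $S$ which equal
$u\,d\theta$ on the collar and whose differential is a positive area form. They form a
convex set, invariant under the structure group. This set is non-empty, because
$du\wedge d\theta$ extends to an area form of total area
$2\pi=\int_{\partial S}u\,d\theta$. Using a partition of unity on $Q$, we get a
$1$-form $\beta$ on $E$ which equals $u\,d\theta$ on the product of $Q$ with the
collar, and such that $d\beta$ is positive on each fiber.

Take $Z$, $F_Q$ and $\epsilon$ from Proposition \ref{prop:Z}. For $c>0$, the closed
form $F_E=F_Q+c\,d\beta$ on $E$ satisfies
$$
dt\wedge F_E^2=2c\,dt\wedge F_Q\wedge d\beta+c^2\,dt\wedge(d\beta)^2 .
$$
The first term is a volume form, so $dt\wedge F_E^2$ has no zeros if $c$ is small. We
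also require that $\delta=\sqrt{2c}<\epsilon$. The map
$(u,\theta)\mapsto x+iy=\sqrt{2cu}\,e^{i\theta}$ identifies the collar with the annulus
$D_\delta\setminus D_{\sqrt c}$, and pulls back $dx\wedge dy$ to $c\,du\wedge d\theta$.
Therefore the forms $F$ and $F_E$, as well as the maps to $S^1$, fit together smoothly
on
$$
M=Z'\cup_{Q\x\partial S}E,\qquad Z'=Z\setminus(Q\x\inte D_\delta).
$$
This is the required co-symplectic manifold, and (1) holds.

By Proposition \ref{prop:Z}(2), the map $t$ gives $\pi_1(Z')\cong\Z$. So
$\pi_1(Q\x\partial S)\to\pi_1(Z')$ is onto, with kernel $\pi_1(B)\x\la\partial\ra$. By
van Kampen's theorem, $\pi_1(M)$ is the quotient of $\pi_1(S)\rtimes_\rho\pi_1(Q)$ by
the normal subgroup generated by $\pi_1(B)$ and $\partial$. For $b\in\pi_1(B)$, the
relation $bxb^{-1}=\rho(b)_*(x)$ becomes $x=\rho(b)_*(x)$ in this quotient. Since
$\rho(s)$ normalizes $L$, we obtain (2).
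\end{proof}

\section{Massey products on mapping tori}\label{sec:tori}

Our examples may have many Jordan blocks over which we have no control. So
\cite[Theorem 13]{BFM}, which requires the largest block to have size two, does not
apply. The products in \cite{Pa} use only the defining systems in which $A_{i+1,i}=dt$
and the other entries of $A$ vanish. The next result allows all defining systems, at
the price of a hypothesis on the fundamental group. The construction of the forms $w_j$
in its proof is a variant of the one in \cite[\S4]{BFM}.

\begin{theorem}\label{thm:massey}
Let $\varphi$ be a diffeomorphism of a closed manifold $N$, let $M=N_\varphi$ and let
$\eta=dt$. Let $W\subset N$ be a compact connected submanifold, possibly with corners,
such that $\varphi(W)=W$. Suppose that, for some $p\geq1$ and $k\geq2$:
\begin{enumerate}
\item the map $\pi_1(W)\to\pi_1(M)$ is trivial;
\item the map $H_p(W)\to H_p(N)$ is injective, and its image has a
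$\varphi_*$-invariant complement;
\item the Jordan form of $\varphi_*\colon H_p(W)\to H_p(W)$ has a block of size $k$ for
the eigenvalue $1$.
\end{enumerate}
Then there is $a\in H^p(M)$, with non-zero restriction to $W$, such that the Massey
product $\la[\eta],\ldots,[\eta],a\ra$ of order $k+1$ is non-trivial.
\end{theorem}

\begin{proof}
Let $V\subset H_p(W)$ be the block in (3). By (2), it has an invariant complement in
$H_p(N)$. The endomorphism $\Theta=-\log(\varphi_*|_V)$ is nilpotent with a single
block, so $V$ has a basis $x_1,\ldots,x_k$ with $\Theta x_j=x_{j+1}$ for $j<k$ and
$\Theta x_k=0$. Let $e_1,\ldots,e_k\in H^p(N)$ be the dual basis, extended by zero on
the complement. The column $e=(e_1,\ldots,e_k)^t$ satisfies
$$
\varphi^*e=\exp(-\nu)\,e,
$$
where $\nu$ is the $k\x k$ matrix with ones just below the diagonal and zeros
elsewhere. We write $\Phi(x,t)=(\varphi(x),t+1)$ for the deck transformation of
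$N\x\bR$.

First we construct a defining system. Let $v$ be a column of closed forms representing
$e$. Then $\exp(-\nu)(\varphi^{-1})^*v=v+d\xi$, for a column $\xi$ of $(p-1)$-forms on
$N$. Take a function $\zeta(t)$ equal to $0$ near $t=0$ and to $1$ near $t=1$, and put
$$
w=\exp(t\nu)\big(v+d(\zeta\xi)\big)
$$
on $N\x[0,1]$. Near $t=0$ this is $\exp(t\nu)v$. Near $t=1$ it is
$\exp((t-1)\nu)(\varphi^{-1})^*v$, whose pull-back by $\Phi$ is $\exp(t\nu)v$. Hence $w$
descends to $M$. It satisfies $dw_1=0$ and $dw_j=\eta\wedge w_{j-1}$ for
$2\leq j\leq k$. Together with the matrix whose only non-zero entries are
$A_{i+1,i}=\eta$, these forms are a defining system for $a=[w_1]$. Note that
$a(x_1)=e_1(x_1)=1$.

Now suppose that the product contains $0$. Then there are a matrix $A$ and a column
$w=(w_1,\ldots,w_{k+1})^t$, coming from some defining system, which satisfy
\eqref{eqn:flat}. Since $dA=A\wedge A$, the equation $dg=Ag$ has a solution on the
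universal cover of $M$ with values in the unipotent lower triangular matrices. By (1),
the map $W\x\bR\to M$ lifts to the universal cover, so we obtain such a solution $g$ on
$W\x\bR$. As $\Phi^*g$ is another solution,
$$
\Phi^*g=g\,U
$$
for a constant unipotent lower triangular matrix $U$. We have $dg_{i+1,i}=A_{i+1,i}$
and $U_{i+1,i}=\Phi^*g_{i+1,i}-g_{i+1,i}$. So $U_{i+1,i}$ is the integral of $A_{i+1,i}$
along a loop which projects with degree one to $S^1$. Since $[A_{i+1,i}]=[\eta]$, we get
$U_{i+1,i}=1$ for all $i$.

By \eqref{eqn:flat}, the column $g^{-1}w$ is closed on $W\x\bR$, and
$\Phi^*(g^{-1}w)=U^{-1}g^{-1}w$. Its first entry is $w_1$. Integrating it over cycles
gives a linear map $\ell\colon H_p(W)\to\bR^{k+1}$, whose first component is $a$, such
that $\ell\circ\varphi_*=U^{-1}\ell$. Therefore
$$
(U^{-1}-\id)^k\,\ell(x_1)=\ell\big((\varphi_*-\id)^kx_1\big)=0 .
$$
The matrix $U^{-1}-\id$ is strictly lower triangular, with entries $-1$ just below the
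diagonal. So the only non-zero entry of its $k$-th power is $(-1)^k$, in position
$(k+1,1)$. It follows that $a(x_1)=0$, a contradiction.
\end{proof}

\section{Automorphisms of groups and mapping classes}\label{sec:groups}

In this section we produce the data to which Proposition \ref{prop:M} will be applied.
The following lemma, which rests on a standard stabilization argument with Nielsen
transformations, will be used twice.

\begin{lemma}\label{lem:lift}
Let $\alpha$ be an automorphism of a finitely generated group $K$. There exist a
compact oriented surface $\overline\Sigma$ of genus at least $2$ with one boundary
component, an epimorphism $q\colon\pi_1(\overline\Sigma)\to K$ which kills the boundary
loop, and a diffeomorphism $f_0$ of $\overline\Sigma$, equal to the identity near the
boundary, such that $q\circ(f_0)_*=\alpha\circ q$.
\end{lemma}

\begin{proof}
Let $h_1,\ldots,h_n$ generate $K$, with $n\geq1$. Let $\mathbb F$ be the free group on
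$x_1,\ldots,x_n,y_1,\ldots,y_n$, and define $q_0\colon\mathbb F\to K$ by $q_0(x_i)=h_i$
and $q_0(y_i)=1$. Choose words $u_i$, $v_i$ with
$$
u_i(h_1,\ldots,h_n)=\alpha(h_i),\qquad v_i(\alpha(h_1),\ldots,\alpha(h_n))=h_i .
$$
Consider the automorphisms of $\mathbb F$
$$
\alpha_1\colon y_i\mapsto y_i\,u_i(x_1,\ldots,x_n),\qquad
\alpha_2\colon x_i\mapsto x_i\,v_i(y_1,\ldots,y_n)^{-1},\qquad
\alpha_3\colon x_i\leftrightarrow y_i,
$$
where $\alpha_1$ fixes the $x_i$ and $\alpha_2$ fixes the $y_i$. The maps
$q_0\alpha_1$, $q_0\alpha_1\alpha_2$ and $q_0\alpha_1\alpha_2\alpha_3$ send the pair
$(x_i,y_i)$ to $(h_i,\alpha(h_i))$, $(1,\alpha(h_i))$ and $(\alpha(h_i),1)$,
respectively. So $q_0\alpha_1\alpha_2\alpha_3=\alpha q_0$.

Identify $\mathbb F$ with the fundamental group of a handlebody of genus $2n$, and fix
a disc in its boundary, with the base point on the boundary of the disc. Every
automorphism of $\mathbb F$ is induced by an orientation-preserving diffeomorphism of
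the handlebody which is the identity near this disc \cite{Gr}. Indeed, the Nielsen
generators are obtained by permuting, reversing and sliding handles. Let
$\overline\Sigma$ be the boundary of the handlebody minus the open disc. Let $f_0$ be
the restriction of a diffeomorphism inducing $\alpha_1\alpha_2\alpha_3$, and let $q$ be
the composition of $q_0$ with the epimorphism $\pi_1(\overline\Sigma)\to\mathbb F$.
\end{proof}

\begin{theorem}\label{thm:coinv}
Let $\alpha$ be an automorphism of a finitely presented group $K$. There exist a
compact oriented surface $S$ with one boundary component, a finitely generated subgroup
$L\subset\Mod(S)$, and a diffeomorphism $f$ of $S$, equal to the identity near
$\partial S$, such that:
\begin{enumerate}
\item the class of $f$ normalizes $L$;
\item there is an isomorphism $\pi_1(S)_L\cong K$ under which $f$ induces $\alpha$;
\item $f$ is the identity on a one-holed torus $T\subset\inte S$ whose fundamental
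group has trivial image in $\pi_1(S)_L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\overline\Sigma$, $q$ and $f_0$ from Lemma \ref{lem:lift}, and put
$\Gamma=\pi_1(\overline\Sigma,x_0)$, with $x_0\in\partial\overline\Sigma$. Remove a
small open disc from a collar on which $f_0$ is the identity. We get a surface $\Sigma$
with two boundary components, $\partial_0=\partial\overline\Sigma$ and $\partial_1$.
Let $\delta$ be a simple arc in that collar from $x_0$ to a point $x_1\in\partial_1$.
Then $f_0$ is the identity near $\partial\Sigma\cup\delta$.

\smallskip
\emph{Step 1. The disc-pushing group.} Let $\Lambda$ be the kernel of the map
$\Mod(\Sigma)\to\Mod(\overline\Sigma)$ given by extending by the identity. By the Birman
exact sequence \cite[\S4.2]{FM}, $\Lambda$ is isomorphic to the fundamental group of
the unit tangent bundle of $\overline\Sigma$, and its elements are obtained by pushing
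the removed disc around loops. In particular, $\Lambda$ is finitely generated. For
$g\in\Mod(\Sigma)$, define
$$
\lambda(g)=[\delta\cdot g(\delta)^{-1}]\in\Gamma .
$$
Then $\lambda(gg')=\lambda(g)\,g_*(\lambda(g'))$. The elements of $\Lambda$ act
trivially on $\Gamma$, so $\lambda\colon\Lambda\to\Gamma$ is a homomorphism. It is onto,
because pushing the disc around a loop prolongs $\delta$ by that loop, up to homotopy
in $\overline\Sigma$. Since $\lambda(f_0^{\pm1})=1$, we have
$\lambda(f_0gf_0^{-1})=(f_0)_*\lambda(g)$. Therefore
\begin{equation}\label{eqn:equivariance}
q\lambda(f_0gf_0^{-1})=\alpha(q\lambda(g)),\qquad g\in\Lambda .
\end{equation}

\smallskip
\emph{Step 2. The fiber product.} Following Mihailova \cite{Mi}, consider
$$
P=\{(g_1,g_2)\in\Lambda\x\Lambda\ :\ q\lambda(g_1)=q\lambda(g_2)\}.
$$
As $\Lambda$ is finitely generated and $K$ is finitely presented, the kernel of the
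epimorphism $q\lambda\colon\Lambda\to K$ is the normal closure of a finite set
$\mathcal R$. The pairs $(g,g)$, for $g$ in a finite generating set of $\Lambda$,
together with the pairs $(g,1)$, for $g\in\mathcal R$, generate a subgroup which
contains the diagonal and $\ker(q\lambda)\x\{1\}$. So they generate $P$, and $P$ is
finitely generated. By \eqref{eqn:equivariance}, conjugation by $(f_0,f_0)$ maps $P$
onto itself.

\smallskip
\emph{Step 3. The surface $S$ and the group $L$.} Take two copies $\Sigma_1$, $\Sigma_2$
of $\Sigma$, with arcs $\delta_1$, $\delta_2$. Glue them along their copies of
$\partial_1$, by an orientation-reversing map which matches the two copies of $x_1$.
Call $\mu$ the resulting circle. Then attach a pair of pants $V$ along the two copies
of $\partial_0$, respecting orientations. This gives an oriented surface
$$
S=\Sigma_1\cup\Sigma_2\cup V,
$$
whose boundary is the third boundary circle of $V$. Extension by the identity defines a
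homomorphism $\iota\colon\Mod(\Sigma)\x\Mod(\Sigma)\to\Mod(S)$. Let $f$ be equal to
$f_0$ on each $\Sigma_i$ and to the identity on $V$.

Choose simple arcs $\varepsilon_1$, $\varepsilon_2$ in $V$ from the base point of $S$ to
the two copies of $x_0$, meeting only at the base point. Put
$$
z=\varepsilon_1\cdot\delta_1\cdot\delta_2^{-1}\cdot\varepsilon_2^{-1}.
$$
Pushing this loop off $\partial S$, we get a simple closed curve, also called $z$,
which crosses $\mu$ exactly once. Hence $\mu$ and $z$ are non-separating, and a thin
regular neighborhood $T$ of $\mu\cup z$ is a one-holed torus on which $f$ is the
identity. We define
$$
L=\la\,\iota(P),\,T_\mu,\,T_z\,\ra\subset\Mod(S).
$$
This group is finitely generated. The class of $f$ normalizes $\iota(P)$ and commutes
with $T_\mu$ and $T_z$, so (1) holds.

\smallskip
\emph{Step 4. The group $\pi_1(S)_L$.} If $c$ is a non-separating simple closed curve,
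the elements $(T_c)_*(x)x^{-1}$ have the same normal closure as $c$. Indeed, $T_c$ acts
trivially modulo $c$, and for a loop $x$ which crosses $c$ once, $(T_c)_*(x)x^{-1}$ is
conjugate to $c^{\pm1}$. So the effect of $T_\mu$ and $T_z$ is to kill $\mu$ and $z$.
This proves (3).

Let $S_\mu$ be the space obtained by attaching a disc to $S$ along $\mu$. It can also be
obtained from $\overline\Sigma_1\cup V\cup\overline\Sigma_2$, which is a boundary
connected sum of two copies of $\overline\Sigma$, by identifying two discs. Therefore
$$
\pi_1(S)/\la\!\la\mu\ra\!\ra=\pi_1(S_\mu)=\Gamma_1*\Gamma_2*\la z\ra,
$$
where $\Gamma_i$ is a copy of $\Gamma$, based through $\varepsilon_i$. For
$u\in\Gamma$, write $u^{(i)}$ for its copy in $\Gamma_i$.

Let $(g_1,g_2)\in P$. The class $\iota(g_1,g_2)$ extends to $S_\mu$ by the identity on
the disc. It acts trivially on $\Gamma_1$ and $\Gamma_2$, because $g_i\in\Lambda$. In
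$\overline\Sigma$ the arc $g_i(\delta)$ is homotopic to $\lambda(g_i)^{-1}\cdot\delta$,
so
$$
\iota(g_1,g_2)_*(z)=\big(\lambda(g_1)^{(1)}\big)^{-1}\,z\;\lambda(g_2)^{(2)} .
$$
Now set $z=1$. Since $\lambda$ is onto, $\pi_1(S)_L$ is the quotient of
$\Gamma_1*\Gamma_2$ by $\partial$ and by the relations
$$
u^{(1)}=v^{(2)}\qquad\text{for all } u,v\in\Gamma \text{ with } q(u)=q(v).
$$
The relations with $u=v$ identify $\Gamma_1$ with $\Gamma_2$, and the others then kill
exactly $\ker q$. The loop $\partial$ is a product of conjugates of the boundary loops
of $\overline\Sigma_1$ and $\overline\Sigma_2$, which lie in $\ker q$, so it gives no
further relation. Thus $q$ induces an isomorphism $\pi_1(S)_L\cong K$. Finally, $f$
acts on each $\Gamma_i$ as $(f_0)_*$, so it induces $\alpha$. This proves (2).
\end{proof}

\section{Geography with prescribed fundamental group}\label{sec:geography}

We can now answer the question raised in the introduction.

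\begin{theorem}\label{thm:main}
Let $m\geq5$ be odd, and let $\chi\colon G\to\Z$ be an epimorphism of groups. The
following conditions are equivalent:
\begin{enumerate}
\item $\ker\chi$ is finitely presented;
\item $(G,\chi)$ is realized by a compact co-symplectic $m$-manifold;
\item $(G,\chi)$ is realized by a non-formal compact co-symplectic $m$-manifold;
\item for every $r\geq2$, $(G,\chi)$ is realized by a compact co-symplectic
$m$-manifold $(M,F,\eta)$ with classes $a_2,\ldots,a_r\in H^2(M)$, none of them in the
image of $H^2(G)$, such that the Massey product $\la[\eta],\ldots,[\eta],a_k\ra$ of
order $k+1$ is non-trivial for every $2\leq k\leq r$.
\end{enumerate}
\end{theorem}

\begin{proof}
The triple product in (4) gives (3). Clearly (3) implies (2), and (2) implies (1) by
Lemma \ref{lem:necessary}. Assume (1) and fix $r\geq2$. Write $G=K\rtimes_\alpha\Z$,
where $K=\ker\chi$ and $\chi$ is the projection. We treat first the case $m=5$.

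\smallskip
\emph{The manifold.} Take $S$, $L$, $f$ and $T$ from Theorem \ref{thm:coinv}. Apply
Lemma \ref{lem:lift} to the finitely generated group $L$ and to its automorphism given
by conjugation by $f$. We get a surface $B'$ with one boundary component, an
epimorphism $q'\colon\pi_1(B')\to L$ which kills the boundary loop, and a
diffeomorphism $\psi'$ of $B'$ with
\begin{equation}\label{eqn:conj}
q'(\psi'_*(b))=f\,q'(b)\,f^{-1},\qquad b\in\pi_1(B').
\end{equation}

Let $J\in\mathrm{GL}(n,\Z)$, where $n=2+\cdots+r$, be the direct sum of the unipotent
Jordan blocks of sizes $2,\ldots,r$. Let $B''$ be an oriented surface of genus $n$ with
one boundary component. Since $\Mod(B'')\to\mathrm{Sp}(2n,\Z)$ is onto, there is a
diffeomorphism $\psi''$ of $B''$, equal to the identity near the boundary, which acts on
$H_1(B'')$ as $J\oplus(J^t)^{-1}$.

Glue $B'$ and $B''$ along their boundaries to form a closed oriented surface $B$, with
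base point on the common circle. Put $\psi=\psi'\cup\psi''$ and $Q=B_\psi$. Define
$\rho\colon\pi_1(Q)\to\Mod(S)$ by
$$
\rho|_{\pi_1(B')}=q',\qquad \rho|_{\pi_1(B'')}=1,\qquad \rho(s)=[f].
$$
This is well defined on $\pi_1(B)$ because $q'$ kills the boundary loop, and on
$\pi_1(Q)$ by \eqref{eqn:conj}. Moreover $\rho(\pi_1(B))=L$. Proposition \ref{prop:M}
gives a compact co-symplectic $5$-manifold $(M,F,\eta)$, with $\eta=dt$ and
$$
\pi_1(M)\cong\pi_1(S)_L\rtimes\la s\ra\cong K\rtimes_\alpha\Z=G .
$$
The form $\eta$ vanishes on the fibers of $t$ and $\int_s\eta=1$, so $M$ realizes
$(G,\chi)$.

\smallskip
\emph{The Massey products.} Let $N$ be the fiber of $t\colon M\to S^1$ over $0$, and let
$Q''=(B'')_{\psi''}\subset Q$. The restriction of $E_\rho$ to $Q''$ has the same
monodromy as the bundle
$$
(S\x B'')_{f\x\psi''}\longrightarrow Q'',
$$
so the two are isomorphic. As $f$ is the identity on $T$, it follows that $M$ contains
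the mapping torus of the diffeomorphism $\id\x\psi''$ of
$$
W=T\x B''\subset N,
$$
compatibly with the projections to $S^1$. Extend the suspension vector field of this
mapping torus to a vector field on $M$ which projects to $\partial/\partial t$. Its flow
exhibits $M$ as $N_\varphi$, for an orientation-preserving diffeomorphism $\varphi$ of
$N$ with $\varphi|_W=\id\x\psi''$.

We check the hypotheses of Theorem \ref{thm:massey} for $p=2$ and $2\leq k\leq r$. The
group $\pi_1(T)$ dies in $\pi_1(M)$ by Theorem \ref{thm:coinv}(3), and $\pi_1(B'')$ dies
by Proposition \ref{prop:M}(2). This gives the first hypothesis. Next, both $T$ and
$B''$ have the homotopy type of graphs, so
$$
H_2(W)=H_1(T)\otimes H_1(B'').
$$
Up to sign, the intersection form of $W$ is the tensor product of the intersection
forms of $T$ and $B''$. These are non-degenerate, since each surface has one boundary
component. As $W$ has codimension zero in $N$, the map $H_2(W)\to H_2(N)$ preserves
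intersection numbers. So it is injective, and the orthogonal of its image is a
$\varphi_*$-invariant complement. This is the second hypothesis. The third holds because
$\varphi_*=\id\otimes\psi''_*$ on $H_2(W)$.

Theorem \ref{thm:massey} now provides the classes $a_k$. They restrict non-trivially to
$W$. On the other hand, the composition $W\to M\to K(G,1)$ is trivial on fundamental
groups, hence null-homotopic. So no $a_k$ comes from $H^2(G)$.

\smallskip
\emph{Higher dimensions.} For $m=5+2l$, the product $M\x(S^2)^l$, with the sum of $F$
and the area forms of the spheres, is co-symplectic and realizes $(G,\chi)$. It is the
mapping torus of $\varphi\x\id$ on $N\x(S^2)^l$. We have
$H_2(N\x(S^2)^l)=H_2(N)\oplus\bR^l$ equivariantly, so Theorem \ref{thm:massey} applies to
$W\x\{\mathrm{pt}\}$, and we conclude as before.
\end{proof}

\begin{corollary}\label{cor:groups}
Let $m\geq5$ be odd. A group $G$ is the fundamental group of a non-formal compact
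co-symplectic $m$-manifold if and only if $G\cong K\rtimes_\alpha\Z$, with $K$ finitely
presented. In that case there are such manifolds of infinitely many real homotopy types.
\end{corollary}

\begin{proof}
The first assertion follows from Lemma \ref{lem:necessary} and Theorem \ref{thm:main}.
In the construction above, $\varphi_*$ has $4(r-1)$ Jordan blocks for the eigenvalue
$1$ on $H_2(W)$. By the Wang sequence, $H^2(M)$ maps onto the invariant part of
$H^2(N)$. So $b_2(M)\geq4(r-1)$, and $r$ is arbitrary.
\end{proof}

\begin{corollary}\label{cor:symp}
Let $\alpha$ be an automorphism of a finitely presented group $K$. There is a compact
symplectic $4$-manifold $N$, with $\pi_1(N)\cong K$, and a symplectomorphism of $N$
which induces the outer automorphism class of $\alpha$.
\end{corollary}

\begin{proof}
Let $(M,F,dt)$ be a $5$-manifold which realizes $K\rtimes_\alpha\Z$, with its projection
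to $\Z$. The fiber $N$ of $t$ has fundamental group $K$, and $F|_N$ is symplectic. The
Reeb field $\xi$, defined by $\iota_\xi F=0$ and $dt(\xi)=1$, preserves $F$ and projects
to $\partial/\partial t$. So its flow at time $-1$ restricts to a symplectomorphism of
$N$ which represents the monodromy of the fibration. This monodromy induces the outer
class of $\alpha$.
\end{proof}

\section{Some examples}\label{sec:examples}

Taking $K$ trivial in Theorem \ref{thm:main}, we get non-formal symplectic mapping tori
with simply connected fiber in every odd dimension $m\geq5$. In \cite{BFM} such examples
appear for $m\geq9$. More generally, $K$ may be any finite or polycyclic group, with any
automorphism.

For an example of a different kind, let $\mathbb F_2$ be the free group of rank two, and
let $G=\mathbb F_2\x\mathbb F_2\x\mathbb F_2$. The map $\chi$ which sends the six
standard generators to $1$ has finitely presented kernel \cite{BB}. So $G$ is the
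fundamental group of a non-formal compact co-symplectic $5$-manifold. It has trivial
center, and therefore it is not of the form $K\x\Z$.

In contrast, no compact co-symplectic manifold has fundamental group
$G=\mathbb F_2\x\mathbb F_2$. Indeed, suppose that $K$ is the finitely presented kernel
of an epimorphism $G\to\Z$. Since $G$ has cohomological dimension two, the total homology
of $K$ is finite dimensional. The Wang sequence then shows that the Euler characteristic
of $G$ is $0$, whereas it is $1$.

\begin{remark}\label{rem:formal}
Condition (3) in Theorem \ref{thm:main} cannot be replaced by the existence of a
\emph{formal} manifold. Suppose that $M=N_\varphi$ realizes $K\rtimes_\alpha\Z$, with its
projection to $\Z$. The maps $H^i(K)\to H^i(N)$ are injective and equivariant for
$i\leq2$. If $M$ is formal, all Jordan blocks of $\varphi^*$ for the eigenvalue $1$ have
size one \cite{KP,Pa}. So the same must hold for $\alpha^*$ on $H^1(K)$ and $H^2(K)$.

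For instance, the $5$-manifold with $b_1=1$ constructed in \cite[\S5]{BFM} has
fundamental group $\Z^4\rtimes_\alpha\Z$, where $\alpha^*$ has a block of size two for
the eigenvalue $1$ on $H^2(\Z^4)$. As $b_1=1$, the class $[\eta]$ is unique up to a
factor. Hence every compact co-symplectic manifold with this fundamental group, of any
dimension, is non-formal. We do not know a characterization of the groups of formal
co-symplectic manifolds.
\end{remark}

\begin{remark}\label{rem:three}
The bound $m\geq5$ is sharp. For $m=3$ the fiber is a closed orientable surface, so
$\ker\chi$ must be the fundamental group of such a surface. Moreover, $M$ is either
$S^2\x S^1$ or aspherical. Its formality is therefore decided by $G$ alone.
\end{remark}

\end{document}
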